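\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}_\theta}
\newcommand{\hh}{\mathsf{h}_{\mathbf q}}
\newcommand{\Ball}{\mathrm{Ball}^\dagger}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{\textsc{Multiplicative cascades and distances in random planar maps with large degrees: the dense phase}}
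\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a critical Boltzmann planar map with stability index $\theta\in(1/2,3/2)$ at all dual distances from its boundary. Bertoin, Budd, Curien and Kortchemski proved that for $\theta>1$ the lengths of the resulting cycles converge to a growth-fragmentation, and Kammerer treated $\theta=1$. We settle the remaining range $\theta<1$. The limit is then a multiplicative cascade, whose Mellin transform we compute from an exact enumeration of one layer of the map. As applications, we show that the exponential growth rate found by Budd and Curien equals $2\pi\tan(\pi(1-\theta)/2\theta)$, and we determine the first-order asymptotics of the profile, of typical distances and of the diameter.
\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

Consider a bipartite Boltzmann planar map with a boundary of length $2\ell$, in which a face of degree $2k$ has a critical weight of order $\gamma^kk^{-1-\theta}$, where $1/2<\theta<3/2$. These are the stable maps of Le Gall and Miermont \cite{LGM}. The \emph{height} of a face is its distance to the boundary in the dual graph. Cutting the map at height $r$ produces a family of cycles, whose ranked half-lengths we denote by $\bL(r)$.

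In the dilute phase $\theta>1$, Bertoin, Budd, Curien and Kortchemski \cite[Theorem 6.8]{BBCK} proved that $\ell^{-1}\bL(\ell^{\theta-1}t)$ converges to a self-similar growth-fragmentation, extending the result of \cite{BCK} on triangulations. For $\theta=1$, Kammerer \cite{KamCLE} obtained the scaling limit of the branching exploration and of the heights of the large faces, which are of order $\log\ell$.

Less is known in the dense phase $\theta<1$. It is excluded from \cite[Theorem 6.8]{BBCK}, whose authors did not expect a self-similar limit because distances should be logarithmic. Budd and Curien \cite[Sec.~5.2]{BC} followed the one cycle of the infinite map that separates the root from infinity. They proved that its length grows exponentially, at a rate expressed through a functional of a L\'evy process. Kammerer \cite[Theorem 1.4]{KamFPP} proved that the dual diameter is $O(\log\ell)$, and anticipated in \cite[Sec.~1.4]{KamLarge} that his results on typical distances for $\theta=1$ should have dense counterparts.

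The purpose of this work is to show that a self-similar limit does exist in the dense phase, provided that heights are \emph{not} rescaled. Its first moments are explicit, and they govern distances on the scale $\log\ell$.

\subsection{Description of the main results}

From now on $1/2<\theta<1$. Our results are expressed in terms of
\begin{equation}\label{eq:m}
\mm(s)=\frac{\sin\big(\pi(2\theta-1)s/\theta\big)}{\sin(\pi s/\theta)}\quad(|s|<\theta),
\qquad
\cc=\mm'(1/2)=2\pi\tan\frac{\pi(1-\theta)}{2\theta}.
\end{equation}

\paragraph{An exact formula for one layer.}
The part of the map lying between the boundary and a marked cycle at height $1$ is a necklace of independent beads. This yields an exact formula for the mean number of cycles of each length (Propositions \ref{prop:necklace} and \ref{prop:gf}). The decomposition is in the spirit of Krikun's skeleton decomposition \cite{Kri}, though it takes place in the dual map and allows unbounded degrees.

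\paragraph{Slicing at heights.}
Our main result (Theorem \ref{thm:main}) is that $(\ell^{-1}\bL(r))_{r\ge0}$ converges in distribution to a multiplicative cascade, in $\ell^q$ for every $q>1$. The law of the first generation $(\xi_i)$ depends only on $\theta$, and
\[
\E\sum_i\xi_i^{\,q}=\mm(q-\theta-1),\qquad 1<q<2\theta+1 .
\]
This equals $1$ at the two exponents $\omega_-=\theta+1/2$ and $\omega_+=\theta+3/2$ of \cite{BBCK}. Pointed and infinite maps converge to the cascade tilted by the corresponding martingales. We borrow the use of locally largest cycles and of these martingales from \cite{BCK,BBCK}, and the two-sided description of a layer from \cite{BC}. A different explicit cascade describes nested loops in the $O(n)$ model \cite{CCM}.

\paragraph{Distances.}
The growth rate of Budd and Curien is $\cc$ (Corollary \ref{cor:growth}). Two typical points of the finite map are at dual distance $(2/\cc+o(1))\log\ell$, and the dual diameter is $(2\hh+o(1))\log\ell$ (Theorem \ref{thm:dist}). The constant $\hh$ is given by a variational formula involving $\mm$ and one spectral radius. Unlike $\cc$, it is not a function of $\theta$ alone.

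Two questions are not settled here. One is the Gromov--Hausdorff convergence of the dual maps in the dilute phase. The other is the joint convergence of all mutual distances between large faces in the dense phase, where a natural candidate for the limit is the adjacency graph of non-simple CLE loops considered in \cite{KKMT}.

\section{Boltzmann maps and the peeling of one layer}

In this section we recall the facts that we need from \cite[Sec.~6]{BBCK}, and we encode the exploration of one layer by a two-dimensional random walk. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Critical non-generic Boltzmann maps}

Maps are planar, rooted and bipartite. The perimeter of a map $\map$ is the degree of its root face, and $|\map|$ is its number of vertices. Its weight is the product of $q_{\deg(f)/2}$ over the non-root faces $f$. Let $W^{(\ell)}$ be the total weight of the maps of perimeter $2\ell$, with $W^{(0)}=1$. As in \cite{BBCK}, the sequence $\mathbf q$ is admissible and critical, and $q_k\sim c_+\gamma^{k-1}k^{-1-\theta}$. We write $\P^{(\ell)}$, $\P^{(\ell)}_\bullet$ and $\P^{(\ell)}_\infty$ for the laws of the Boltzmann map of perimeter $2\ell$, of its pointed version and of its infinite version.

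Put $w(\ell)=\gamma^\ell W^{(\ell)}$. The formulas $\nu(k)=\gamma^{-k}q_{k+1}$ and $\nu(-k-1)=2\gamma w(k)$, for $k\ge0$, define a probability measure on $\mathbb Z$, and
\begin{equation}\label{eq:nu}
\nu(\pm k)\sim c_\pm k^{-1-\theta},\qquad c_+=-\cos(\pi\theta)\,c_- .
\end{equation}
Set $h^\dn(\ell)=4^{-\ell}\binom{2\ell}{\ell}$, $h^\up(\ell)=2\ell h^\dn(\ell)$, $f^\up=h^\up/w$ and $f^\dn=h^\dn/w$. Then $f^\up(\ell)$ and $f^\dn(\ell)$ are asymptotic to constant multiples of $\ell^{\omega_+}$ and $\ell^{\omega_-}$.

We use the edge-peeling of \cite{Bud}. Peeling an edge on the boundary of a hole either reveals a new face, or glues this edge to another edge of the same hole, which then splits in two. Let $\Ball_0$ consist of the root face and one hole. The ball $\Ball_{r+1}$ is obtained by peeling all the edges on the holes of $\Ball_r$. Equivalently, $\Ball_r$ is made of the faces of height at most $r$, glued along the edges incident to a face of height at most $r-1$. The half-perimeters of its holes, ranked and completed by zeros, form the sequence $\bL(r)=(L_i(r))_{i\geq1}$.

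Let $\mathfrak e$ be a stage of a peeling exploration, with $|\mathfrak e|$ inner vertices and holes of half-perimeters $\ell_j$. The following facts are Propositions 6.3 and 6.4 of \cite{BBCK} and the volume limit of \cite{BC} recalled in \cite[Sec.~6.4]{BBCK}.
\begin{enumerate}
\item[(F1)] Under $\P^{(\ell)}$, given $\mathfrak e$, the holes are filled with independent maps of laws $\P^{(\ell_j)}$. The sum $\sum_jf^\up(\ell_j)$, which we call the \emph{mass} of the holes, is a martingale along the exploration.
\item[(F2)] The laws of $\mathfrak e$ under $\P^{(\ell)}_\infty$ and $\P^{(\ell)}_\bullet$ have respective densities
\[
\sum_jf^\up(\ell_j)\big/f^\up(\ell)\qquad\text{and}\qquad\Big(|\mathfrak e|+\sum_jf^\dn(\ell_j)\Big)\big/f^\dn(\ell)
\]
with respect to its law under $\P^{(\ell)}$. Under $\P^{(\ell)}_\infty$, one hole, chosen proportionally to $f^\up(\ell_j)$, is filled with an infinite Boltzmann map. The others are filled as in (F1).
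\item[(F3)] Under $\P^{(\ell)}$, the variable $|\map|/f^\dn(\ell)$ has mean $1$ and converges in law to a positive variable of mean $1$. It is therefore uniformly integrable.
\end{enumerate}
Facts (F1) and (F2) apply to $\Ball_r$, which is reached after finitely many steps. Define the \emph{layer kernel} $K$ on the positive integers by the case $r=1$ of
\begin{equation}\label{eq:K}
\E^{(\ell)}\#\{i:L_i(r)=p\}=K^r(\ell,p)\,\frac{w(p)}{w(\ell)} .
\end{equation}
By (F1) this holds for all $r$, where $K^r$ is the matrix power. By (F2),
\begin{equation}\label{eq:harm}
Kh^\up=h^\up,\qquad Kh^\dn\le h^\dn .
\end{equation}

\subsection{A two-dimensional random walk}

While $\Ball_1$ is being explored, call an edge of a hole \emph{old} if it belongs to the root face, and \emph{new} otherwise. In each hole we peel the old edge having the new edges immediately on its left (any old edge if there is no new one). The old edges of each hole then always form an arc. A hole has \emph{type} $(x,v)$ if it has $2x$ edges, of which $2v$ are old. It is \emph{finished} if $v=0$. The holes of $\Ball_1$ are the finished ones.

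Let $(\Lambda_n,\Sigma_n)$ be the random walk started from $(0,0)$ whose steps are, for $k\ge0$,
\[
\begin{array}{lll}
(k+\frac12,\frac12)&\text{with probability }\nu(k)&\text{(new face of degree $2k+2$)},\\[2pt]
(-k-\frac12,\frac12)&\text{with probability }\frac12\nu(-k-1)&\text{(hole of perimeter $2k$ cut off on the left)},\\[2pt]
(0,k+1)&\text{with probability }\frac12\nu(-k-1)&\text{(hole of perimeter $2k$ cut off on the right)}.
\end{array}
\]
Given an initial type $(x,v)$ with $v>0$, set
\begin{equation}\label{eq:XV}
X_n=x+\Lambda_n-\Sigma_n,\qquad V_n=\min\Big(v,\;x+\min_{j\le n}\Lambda_j\Big)-\Sigma_n,\qquad T=\inf\{n:V_n\le0\}.
\end{equation}
A \emph{branch} of the exploration is obtained by keeping one of the two holes at each splitting. A gluing on the left removes new edges first, and old edges once the new ones are exhausted. Hence a trajectory of length $n\le T$ with $X_n\ge1$ describes a branch ending at a hole of type $(X_n,V_n^+)$.

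By (F1), each step of this branch occurs with the probability displayed above, multiplied by $w(X_{j+1})/w(X_j)$. Therefore
\begin{equation}\label{eq:many}
\P(\text{the branch occurs in the map})=\frac{w(X_n)}{w(x)}\,\P(\text{the walk follows the trajectory}).
\end{equation}
In particular $K(\ell,p)=\P(X_T=p)$ for the initial type $(\ell,\ell)$, so that $K$ is sub-Markovian.

Since $\theta<1$, the process $\ell^{-1}(\Lambda,\Sigma)_{\lfloor\ell^\theta t/c_-\rfloor}$ converges in the Skorokhod topology, jointly with its total variation. The limit is a pair $(\bar\Lambda,\bar\Sigma)$ of independent stable processes, each equal to the sum of its jumps, with L\'evy measures
\[
\big(-\cos(\pi\theta)\1_{y>0}+\tfrac12\1_{y<0}\big)|y|^{-1-\theta}dy
\qquad\text{and}\qquad\tfrac12\1_{y>0}\,y^{-1-\theta}dy .
\]
For real $0<v\le x$, define $\bar X,\bar V,\bar T$ from this pair by \eqref{eq:XV}.

\begin{lemma}\label{lem:cont}
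If the initial type divided by $\ell$ tends to $(x,v)$ with $v>0$, then $(c_-T/\ell^\theta,X_T/\ell)$ converges in law to $(\bar T,\bar X_{\bar T})$, jointly with the above convergence.
\end{lemma}

\begin{proof}
The pair $(X,V)$ is a continuous functional of the initial type and the path. The process $\bar V$ decreases strictly to $-\infty$, so the rescaled $T$ converges. The L\'evy measures have no atoms, and $\bar V$ spends no time at $0$. By the compensation formula, a.s.\ $\bar V_{t-}\ne0$ and $\bar V_t\ne0$ at every jump time $t$ of $(\bar\Lambda,\bar\Sigma)$. Thus either $\bar T$ is a continuity time of $(\bar\Lambda,\bar\Sigma)$, or $\bar V$ jumps strictly across $0$ at $\bar T$. In both cases $X_T/\ell$ converges.
\end{proof}

Let $\mathsf k$ be the restriction to $(0,\infty)$ of the law of $\bar X_{\bar T}$ when $x=v=1$.

\section{An exact formula for the layer kernel}

The goal of this section is to compute $K$, and to deduce that $\mm$ is the Mellin transform of $\mathsf k$.

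\subsection{The necklace decomposition}

Let $\alpha_i=\nu(-i/2)$ for even $i\ge2$, let $\beta_j=\nu(j/2)$ for even $j\ge0$, and let both sequences vanish elsewhere. For $i\ge1$ and $j\ge0$ set
\begin{equation}\label{eq:B}
\chi_{i,j}=\sum_{k\ge0}\alpha_{i+k}\beta_{j+k},\qquad
B_{i,j}=\1_{i=1}\,\beta_{j-1}+\tfrac12\1_{i\ge2}\big(\1_{j=0}\,\alpha_i+\chi_{i,j}\big).
\end{equation}
Note that $B_{i,j}=0$ unless $i+j$ is even. Write $B(x,y)=\sum B_{i,j}x^iy^j$. We extend $K$ to $p=0$ by counting in \eqref{eq:K} the holes of perimeter zero created while exploring $\Ball_1$.

\begin{proposition}\label{prop:necklace}
For $\ell\ge1$ and $p\ge0$,
\[
K(\ell,p)=[x^{2\ell}y^{2p}]\,G(x,y),\qquad\text{where}\quad G(x,y)=\frac{x\,\partial_xB(x,y)}{1-B(x,y)} .
\]
Moreover $K(\ell,p)>0$, and $K(\ell,0)\le2\ell w(\ell)=O(\ell^{-\theta})$.
\end{proposition}

\begin{proof}
Work in the dual map, whose root vertex $o$ has degree $2\ell$. Let $\mathfrak s$ be the submap formed by the edges incident to $o$. The holes of $\Ball_1$, including those of perimeter zero, are the faces of $\mathfrak s$. The perimeter of a hole is the number of half-edges outside $\mathfrak s$ attached to the corners of that face. Each face of $\mathfrak s$ has a corner at $o$, which gives the bound on $K(\ell,0)$.

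Mark a face $F$ of $\mathfrak s$. A vertex $u\ne o$ has at most one corner in $F$. Otherwise a closed curve in $F\cup\{u\}$ would separate two edges at $u$, although both lead to $o$. Cut the contour of $F$ at its visits to $o$. Each piece is a loop at $o$, an edge $ou$ traversed twice, or two distinct edges from $o$ to some $u$. A \emph{bead} is such a piece together with everything that it encloses on the side opposite to $F$.

Say that a bead has size $(i,j)$ if it contains $i$ half-edges at $o$, and if $j$ half-edges leave its vertex $u$ into $F$. Multiply its Boltzmann weight by $\gamma^{(i-j)/2}$. The three kinds of beads then have the following total weights.
\begin{itemize}
\item A loop has $j=0$ and encloses an arbitrary map of perimeter $i-2$. The weight is $\gamma^{i/2}W^{(i/2-1)}=\alpha_i/2$.
\item A single edge has $i=1$ and $\deg u=j+1$. The weight is $\gamma^{(1-j)/2}q_{(j+1)/2}=\beta_{j-1}$.
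\item Two edges enclose $i-2$ half-edges at $o$ and some number $k\ge0$ of half-edges at $u$. After merging $o$ and $u$, the interior is an arbitrary map of perimeter $i+k-2$, while $\deg u=j+k+2$. The weight is
\[
\gamma^{(i-j)/2}\,W^{((i+k)/2-1)}\,q_{(j+k)/2+1}=\tfrac12\alpha_{i+k}\beta_{j+k}.
\]
\end{itemize}
These contributions add up to $B_{i,j}$.

Conversely, take any cyclic sequence of beads with total size $(2\ell,2p)$, any map of perimeter $2p$ to fill $F$, and a root among the half-edges at $o$. These data determine a unique map with a marked hole. List the beads starting from the one containing the root. If it has size $(i,j)$, there are $i$ choices for the root. The total weight of the marked maps is thus $\gamma^{p-\ell}W^{(p)}[x^{2\ell}y^{2p}]G$, and we divide by $W^{(\ell)}$. Finally $K(\ell,p)\ge2\ell B_{2\ell,2p}>0$.
\end{proof}

\subsection{The generating function of the beads}

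Put $\ga(x)=\sum\alpha_ix^i$ and $\gb(y)=\sum\beta_jy^j$, so that $\ga(1)+\gb(1)=1$. By \eqref{eq:nu} we have $\sum_{i,j}\chi_{i,j}\le C\sum_k(1+k)^{-2\theta}<\infty$. All the series below therefore converge absolutely for $|x|,|y|\le1$.

\begin{proposition}\label{prop:gf}
Let $R(x,y)=2-\ga(x)-xy(1+\gb(y))$. Then
\begin{equation}\label{eq:gf}
4(1-xy)\big(1-B(x,y)\big)=R(x,y)^2-x^2\Delta(y),
\end{equation}
where $\Delta$ is holomorphic in the unit disc, continuous on its closure, and equal to $y^2(1-\ga(1/y)-\gb(y))^2$ for $|y|=1$.
\end{proposition}

\begin{proof}
Let $S=\sum_{i\ge2,j\ge0}\chi_{i,j}x^iy^j$, so that $B=xy\gb+(\ga+S)/2$. Since $\chi_{i,j}-\chi_{i+1,j+1}=\alpha_i\beta_j$,
\[
(1-xy)S=\sum_{i\ge2}\chi_{i,0}x^i+x^2\sum_{j\ge1}\chi_{2,j}y^j-xy\,\ga\gb .
\]
The peeling probabilities from a hole of half-perimeter $\ell\ge1$ sum to one. This is Tutte's equation
\[
w(\ell)=\sum_{k\geq0}\nu(k)w(\ell+k)+\gamma\sum_{k=0}^{\ell-1}w(k)w(\ell-1-k).
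\]
Multiplied by $2\gamma$, it reads $\alpha_i=\chi_{i,0}+\frac12[x^i]\ga^2$ for $i=2\ell+2\geq4$. With $Q(y)=\sum_{j\ge0}\chi_{2,j}y^j-\alpha_2$, we obtain
\[
(1-xy)S=\ga-\tfrac12\ga^2-xy\,\ga\gb+x^2Q .
\]
Expanding both sides now gives \eqref{eq:gf} with $\Delta=y^2(1-\gb)^2+2Q$. For $|y|=1$, take $x=1/y$ in \eqref{eq:gf}.
\end{proof}

\begin{lemma}\label{lem:phi}
We have $B(1,1)=1$. As $(\lambda,\mu)\to0$ in $[0,\infty)^2\setminus\{0\}$, the quantity $1-B(e^{-\lambda},e^{-\mu})$ is asymptotic to a positive multiple of
\[
\varphi(\lambda,\mu)=\frac{\lambda^{2\theta}-2\cos(\pi\theta)(\lambda\mu)^\theta+\mu^{2\theta}}{\lambda+\mu}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nu} there is $a>0$ such that, as $\mu\to0$ along the positive or the imaginary axis,
\[
\ga(1)-\ga(e^{-\mu})\sim a\mu^\theta,\qquad\gb(1)-\gb(e^{-\mu})\sim-a\cos(\pi\theta)\mu^\theta .
\]
Hence $R(e^{-\lambda},e^{-\mu})\sim a(\lambda^\theta-\cos(\pi\theta)\mu^\theta)$, where both terms are non-negative. For imaginary $\mu$ we get
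\[
\Delta(e^{-\mu})\sim a^2\big((-\mu)^\theta-\cos(\pi\theta)\mu^\theta\big)^2=-a^2\sin^2(\pi\theta)\,\mu^{2\theta}.
\]
The function $\Delta(y)/(1-y)^{2\theta}$ thus has continuous boundary values on the unit circle, and it grows at most polynomially near $1$. By the Phragm\'en--Lindel\"of principle it is bounded, so it is the Poisson integral of its boundary values. The equivalent of $\Delta(e^{-\mu})$ therefore holds for $\mu\downarrow0$ too. Insert both equivalents in \eqref{eq:gf}. Since $2\theta>1$, we have $\varphi\to0$, which gives $B(1,1)=1$.
\end{proof}

\subsection{Asymptotic behavior of the kernel}

\begin{lemma}\label{lem:tails}
For all $\ell\ge1$ and $0<\eps<1$, we have $K(\ell,[1,\eps\ell])+K(\ell,[\ell/\eps,\infty))\le C\eps^\theta$.
\end{lemma}

\begin{proof}
A single step with $\Sigma_{n+1}-\Sigma_n\ge\ell$ finishes the layer, so $\E T\le C\ell^\theta$. If $X_T\ge\ell+P$, then $\sum_{n\le T}\min((X_n-X_{n-1})^+,P)\ge P$. By Wald's identity, this event has probability at most $C\ell^\theta P^{1-\theta}/P$. This bounds the upper tail.

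For the lower tail, fix $1\le P\le\ell$. Let $(I_n,J_n)$ be the random walk from $(0,0)$ with step law $(B_{i,j})$. Put $b(i)=\sum_{j\le2P}B_{i,j}$, with $b(i)=0$ for $i\leq0$. From \eqref{eq:nu} and \eqref{eq:B}, and then from Lemma \ref{lem:phi},
\begin{equation}\label{eq:two}
b(i)\le Ci^{-1-\theta}P^{1-\theta},\qquad\sum_{n\ge0}\P(J_n\le2P)\le\frac{e}{1-B(1,e^{-1/2P})}\le CP^{2\theta-1}.
\end{equation}
By Proposition \ref{prop:necklace},
\[
K(\ell,[1,P])\le\sum_{n\ge0}\E\big[(2\ell-I_n)\,b(2\ell-I_n);\ J_n\le2P\big].
\]
By \eqref{eq:two}, the terms with $I_n\le\ell$ contribute at most $C(P/\ell)^\theta$.

Let $\sigma$ be the first $n$ with $I_n>\ell$, and let $G_I=[x^I]G(x,1)$. By the strong Markov property, the other terms contribute at most $\P(J_\sigma\le2P)\sup_IG_I$. For even $I$, the number $G_I=\sum_{p\ge0}K(I/2,p)$ is bounded. Appending a bead with $i=1$ shows that $G_{I+1}\ge\gb(1)G_I$, so the supremum is finite. Finally, on the event $\{J_\sigma\le2P\}$,
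\[
\sum_{n\ge0}\1_{J_n\le2P}\,\1_{J_{n+1}-J_n\le2P}\,\min(I_{n+1}-I_n,\ell)\ge\ell .
\]
By \eqref{eq:two}, the left side has mean at most $CP^{2\theta-1}P^{1-\theta}\ell^{1-\theta}$. Hence $\P(J_\sigma\le2P)\le C(P/\ell)^\theta$.
\end{proof}

Lemmas \ref{lem:cont} and \ref{lem:tails} imply that
\begin{equation}\label{eq:Klim}
\sum_{p\ge1}K(\ell,p)\,g(p/\ell)\xrightarrow[\ell\to\infty]{}\int g\,d\mathsf k
\end{equation}
whenever $g$ is continuous on $(0,\infty)$ and $|g(z)|\le C(z^s+z^{-s})$ for some $0\le s<\theta$.

\begin{proposition}\label{prop:mellin}
For $|s|<\theta$, we have $\int z^s\,\mathsf k(dz)=\mm(s)$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$, and let $x=e^{-\lambda/2n}$ and $y=e^{-1/2n}$ with $n\to\infty$. By parity,
\begin{equation}\label{eq:even}
\frac1n\sum_{\ell\ge1,\,p\ge0}K(\ell,p)e^{-(\lambda\ell+p)/n}=\frac{G(x,y)+G(-x,y)}{2n}.
\end{equation}
On the left, the terms $p=0$ are negligible. By \eqref{eq:Klim} and dominated convergence, the limit is
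\[
\int_0^\infty dt\,e^{-\lambda t}\int e^{-tz}\,\mathsf k(dz)=\int\frac{\mathsf k(dz)}{\lambda+z}.
\]
On the right, $(2n)^{2\theta-1}(1-B(x,y))$ is concave in $\lambda$ and converges to a multiple of $\varphi(\lambda,1)$. Its derivative in $\lambda$ therefore converges as well. It follows that $G(x,y)/2n\to\partial_\lambda\log\varphi(\lambda,1)$ and that $\partial_xB(x,y)=O(n^{2-2\theta})=o(n)$. Since $|\partial_xB(-x,y)|\le\partial_xB(x,y)$ and $B(-1,1)<1$, we also have $G(-x,y)=o(n)$. Thus \eqref{eq:even} yields
\[
\int\frac{\lambda\,\mathsf k(dz)}{\lambda+z}=\lambda\,\partial_\lambda\log\varphi(\lambda,1)=\sum_\pm\frac{\theta\lambda^\theta}{\lambda^\theta+e^{\pm i\pi(1-\theta)}}-\frac{\lambda}{\lambda+1}.
\]
For $-\theta<s<0$, multiply by $\lambda^{s-1}$ and integrate over $\lambda>0$. We use the formula $\int_0^\infty t^u(t+\zeta)^{-1}dt=-\pi\zeta^u/\sin(\pi u)$, valid for $-1<u<0$ and $\zeta\notin(-\infty,0]$. The result is
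\[
\int z^s\,\mathsf k(dz)=\frac{2\sin(\pi s)\cos(\pi(1-\theta)s/\theta)}{\sin(\pi s/\theta)}-1=\mm(s).
\]
Both sides are analytic on $(-\theta,\theta)$.
\end{proof}

In particular $\mm$ is even and strictly log-convex. It increases on $[0,\theta)$ from $\mm(0)=2\theta-1$ to $\infty$, and $\mm(\pm1/2)=1$. Writing $\mm(s)=\sin(2\pi s)\cot(\pi s/\theta)-\cos(2\pi s)$ gives the value of $\cc$ in \eqref{eq:m}.

\section{Slicing at heights in the dense phase}

We now pass from the mean number of cycles to their joint law. We first construct the limit of one layer, and then iterate. Let $\ell^\dn_q$ be the space of non-increasing, non-negative, $q$-summable sequences. Multisets are identified with their ranked sequences. Recall that ranking is a contraction for the $\ell^q$ distance.

\subsection{The limit of the first layer}

We organize the exploration in \emph{rounds}. Starting from an unfinished hole of type $(x,v)$, keep the larger hole at each splitting (the left one in case of a tie). Stop at the first time $\tau$ when the current hole is finished or has half-perimeter less than $x/2$. The \emph{offspring} of the round are the holes cut off on the way, together with the last hole. Each unfinished offspring then starts its own round.

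Here is the continuous version. For real $0<v\le x$, let $\bar\tau=\bar T\wedge\inf\{t:\bar X_t<x/2\}$. Let $\bar E$ be the event that $\bar X_t>\bar X_{t-}/2$ for all $t\le\bar\tau$. Define $\mathbb Q_{x,v}$ by weighting the law of the path stopped at $\bar\tau$ by
\begin{equation}\label{eq:dens}
(\bar X_{\bar\tau}/x)^{-1-\theta}\,\1_{\bar E}\ \le\ 4^{1+\theta}.
\end{equation}
We shall see that this is a probability measure. The offspring have the following types:
\begin{itemize}
\item $\big(y,(y-\bar X_{t-}+\bar V_{t-})^+\big)$ for each jump $-y<0$ of $\bar\Lambda$ at a time $t\le\bar\tau$;
\item $\big(y,\min(y,\bar V_{t-})\big)$ for each jump $y$ of $\bar\Sigma$ at a time $t\le\bar\tau$;
\item $(\bar X_{\bar\tau},\bar V_{\bar\tau}^+)$.
\end{itemize}
Run the branching process with this reproduction law from a particle of type $(1,1)$. Particles with $v=0$ are finished and do not reproduce. Let $\xi=(\xi_i)$ be the ranked sizes $x$ of all the finished particles. Its law depends only on $\theta$.

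\begin{proposition}\label{prop:one}
Under $\P^{(\ell)}$, the sequence $\ell^{-1}\bL(1)$ converges in law to $\xi$ in $\ell^\dn_{\omega_+}$. Almost surely, $\xi$ has infinitely many positive terms. Its intensity measure is $z^{-1-\theta}\mathsf k(dz)$.
\end{proposition}

\begin{proof}
\emph{Step 1: one round.} Suppose that the initial type divided by $\ell$ tends to $(x,v)$, with $v>0$. By \eqref{eq:many}, the law of the round has density $\1_E\,w(X_\tau)/w(X_0)$ with respect to the walk, where $E$ is the event that the larger hole is always kept. On $E$ we have $X_\tau\ge X_0/4-1$, so these densities are uniformly bounded.

The stable process $\bar X$ does not creep: it first passes below $x/2$ by a jump, having stayed bounded away from $x/2$ before. By the compensation formula, a.s.\ no jump satisfies $\bar X_t=\bar X_{t-}/2$, and no jump $-y$ of $\bar\Lambda$ satisfies $y=\bar X_{t-}-\bar V_{t-}$. Together with Lemma \ref{lem:cont} and its proof, this shows that the rescaled stopped path and its density converge jointly, the latter to \eqref{eq:dens}.

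By bounded convergence, $\mathbb Q_{x,v}$ is a probability measure and is the limit of the law of the round. The rescaled types of the offspring, ranked by size, converge in the sense of finite-dimensional marginals. An offspring that is finished in the limit is finished in the map for large $\ell$. Finally, the sum of the rescaled sizes is tight, being controlled by the total variation of the path up to time $T$.

\emph{Step 2: finitely many generations of rounds.} We claim that for each $n$, and for initial types as in Step 1, the rescaled sizes of the finished holes found in the first $n$ generations converge in law in $\ell^\dn_{\omega_+}$ to their continuous analog.

Argue by induction on $n$. Given the first round, the offspring evolve independently. The induction hypothesis applies to the finitely many unfinished ones of rescaled size greater than $\delta$. Let $y_j$ denote the rescaled sizes of all the offspring. By (F1), the finished holes descending from those with $y_j\le\delta$ have conditional expected mass at most
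\[
Cf^\up(\ell)\,\delta^{\omega_+-1}\sum_jy_j .
\]
By Fatou's lemma, the corresponding bound holds in the limit for the sum of the $\omega_+$-th powers of the sizes. Since $\sum_j y_j$ is tight, letting $\delta\to0$ proves the claim. Fatou's lemma also gives $\E\sum_i\xi_i^{\omega_+}\le1$. In the continuous process, the first $n$ generations therefore approximate $\xi$ in $\ell^\dn_{\omega_+}$.

\emph{Step 3: the remaining generations.} There is $c>0$ such that, for every discrete unfinished type $(x,v)$, the finished offspring have expected mass at least $cf^\up(x)$. Indeed, by \eqref{eq:many} this expected mass is at least
\[
f^\up(x)\,\E\big[h^\up(X_T)/h^\up(x);\ E,\ \tau=T\big].
\]
Consider the following event on the first $\lceil x^\theta\rceil$ steps of the walk. One step increases $\Lambda$ by an amount in $(3x,4x)$, a later one increases $\Sigma$ by an amount in $(1.1x,1.4x)$, and the others have total variation less than $x/10$. Its probability is bounded below for large $x$. Whatever $v$ is, it implies $E$, $\tau=T$ and $X_T\ge0.9x$. For the finitely many remaining types, use a large face followed by a step of size $x$ of $\Sigma$.

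By (F1), the unfinished holes of generation $n$ thus have expected mass at most $(1-c)^nf^\up(\ell)$. The same bound holds for the holes of $\Ball_1$ descending from them. With Step 2, this proves the convergence.

Under $\mathbb Q_{1,1}$, the process $\bar\Lambda$ a.s.\ has a positive jump before $\bar\tau$. After it, $\bar X-\bar V$ stays bounded below for some time. During this time, infinitely many small negative jumps of $\bar\Lambda$ produce finished offspring.

\emph{Step 4: the intensity.} We show that $M_\ell=\sum_if^\up(L_i(1))/f^\up(\ell)$ is uniformly integrable. By (F2), this amounts to the tightness of $M_\ell$ under $\P^{(\ell)}_\infty$. Under that law, the branch leading to the infinite hole has density $h^\up(X_T)/h^\up(\ell)$ with respect to the walk, where $h^\up=0$ on the non-positive integers. These densities are uniformly integrable by Lemma \ref{lem:tails}, since $\theta>1/2$. The total variation $D$ of the branch is therefore such that $D/\ell$ is tight. Given the branch, the holes cut off are filled with finite Boltzmann maps. By (F1), the conditional mean of $M_\ell$ is at most $C(1+D/\ell)^{\omega_+}$, which proves the tightness.

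Now let $g\ge0$ be continuous with compact support in $(0,\infty)$. Then $\sum_ig(L_i(1)/\ell)\le CM_\ell$, so the expectations converge to $\E\sum_ig(\xi_i)$. By \eqref{eq:K} and \eqref{eq:Klim}, they also converge to $\int g(z)z^{-1-\theta}\,\mathsf k(dz)$.
\end{proof}

\subsection{Convergence to the cascade}

Define the cascade $\bZ$ as follows. Start from $\bZ(0)=(1,0,\dots)$. To obtain $\bZ(r+1)$, replace each term $z$ of $\bZ(r)$ by $z$ times an independent copy of $\xi$, and rank the result. Propositions \ref{prop:mellin} and \ref{prop:one} give
\[
\E\sum_iZ_i(r)^q=\mm(q-\theta-1)^r,\qquad1<q<2\theta+1 .
\]
In particular $M^\pm(r)=\sum_iZ_i(r)^{\omega_\pm}$ are martingales of mean $1$. Let $\mathcal P$ be the law of $\bZ$. Let $\mathcal P^\pm$ be the law whose restriction to the first $r$ generations has density $M^\pm(r)$ with respect to $\mathcal P$.

\begin{theorem}[Slicing at heights]\label{thm:main}
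Let $\mathbf q$ be admissible and critical, with $q_k\sim c_+\gamma^{k-1}k^{-1-\theta}$ and $1/2<\theta<1$. For every $q>1$, the law of $(\ell^{-1}\bL(r))_{r\ge0}$ converges weakly as $\ell\to\infty$, for the product topology on sequences with values in $\ell^\dn_q$,
\[
\text{to }\mathcal P\text{ under }\P^{(\ell)},\qquad
\text{to }\mathcal P^+\text{ under }\P^{(\ell)}_\infty,\qquad
\text{to }\mathcal P^-\text{ under }\P^{(\ell)}_\bullet .
\]
\end{theorem}

\begin{proof}
We may assume that $q<2\theta+1$. Fix $q'\in(1,q)$. By \eqref{eq:K} and Lemma \ref{lem:tails}, we have $\E^{(p)}\sum_iL_i(1)^{q'}\le Cp^{q'}$ for all $p\geq1$, and likewise for $q$. Hence
\begin{equation}\label{eq:small}
\E^{(\ell)}\sum_i(L_i(r)/\ell)^q\,\1_{L_i(r)\le\delta\ell}\le C^r\delta^{q-q'},
\end{equation}
and the same bound holds for $\bZ$. In particular, Proposition \ref{prop:one} holds in $\ell^\dn_q$.

By (F1), the sequence $\bL(r+1)$ is the union of the first layers of independent maps with laws $\P^{(L_i(r))}$. We apply Proposition \ref{prop:one} to the finitely many holes with $L_i(r)>\delta\ell$. By \eqref{eq:small}, the other holes contribute at most $C^{r+1}\delta^{q-q'}$ to the expected sum of $q$-th powers at height $r+1$. The first convergence follows by induction on $r$.

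Since $\omega_\pm>1$, we have jointly with this convergence
\[
\sum_i\frac{f^\up(L_i(r))}{f^\up(\ell)}\longrightarrow M^+(r),\qquad\sum_i\frac{f^\dn(L_i(r))}{f^\dn(\ell)}\longrightarrow M^-(r).
\]
The left sides are non-negative with mean at most $1$, and the limits have mean $1$. The left sides are therefore uniformly integrable, and their means tend to $1$. Consequently the term $|\Ball_r|/f^\dn(\ell)$ in (F2) tends to $0$ in $L^1$. The other two convergences now follow from (F2).
\end{proof}

\section{Applications to distances}

Theorem \ref{thm:main} concerns bounded heights. In this last section we combine it with the uniform estimates on $K$ to reach heights of order $\log\ell$.

\subsection{The growth rate of the infinite map}

Under $\P^{(\ell)}_\infty$, let $Y_r$ be the half-perimeter of the hole of $\Ball_r$ that contains infinity.

\newtheorem{corollary}[theorem]{Corollary}
\begin{corollary}\label{cor:growth}
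Almost surely, $r^{-1}\log Y_r\to\cc$. Thus the constant $\mathsf c_a$ of \cite{BC}, where $a=\theta+1$, equals $2\pi\tan\frac{\pi(2-a)}{2(a-1)}$.
\end{corollary}

\begin{proof}
By (F2), $Y$ is a Markov chain with transitions $K(k,p)h^\up(p)/h^\up(k)$. It is irreducible, and $p\mapsto1/p$ is superharmonic by \eqref{eq:harm}. Hence it is transient, and $Y_r\to\infty$. By Lemma \ref{lem:tails}, the increments of $\log Y$ have uniformly bounded conditional second moments. By \eqref{eq:Klim}, their conditional means tend to $\int z^{1/2}\log z\,\mathsf k(dz)=\mm'(1/2)$. We conclude with the strong law of large numbers for martingales.
\end{proof}

\subsection{Profile, diameter and typical distances}

Cycles of bounded length may persist over many heights, and this effect is not seen by the cascade. It is measured by the spectral radius
\[
\rho=\lim_{n\to\infty}K^n(1,1)^{1/n}=\sup_{n\geq1}K^n(1,1)^{1/n}>0 .
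\]

\begin{lemma}\label{lem:rho}
We have $\rho<1$, and moreover:
\begin{enumerate}
\item[(i)] For $0\le s<\theta$ and $\lambda>\max(\rho,\mm(s))$, there is $C$ such that for all $\ell$ and $r$,
\[
\E^{(\ell)}\sum_iL_i(r)^{1+\theta-s}\le C\lambda^r\ell^{1+\theta-s}.
\]
\item[(ii)] For $0<\eps<\rho$, there is $c>0$ such that $\P^{(1)}(L_1(n)>0)\ge c(\rho-\eps)^n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\sqrt{h^\up h^\dn}$, which has a positive limit at infinity. By \eqref{eq:harm} and the Cauchy--Schwarz inequality, $Kg<g$ everywhere. By \eqref{eq:Klim}, $Kg/g\to2\theta-1<1$. Hence $\rho\le\sup(Kg/g)<1$.

(i) Let $f(p)=p^{-s}$. By \eqref{eq:K}, it suffices to show that $K^rf\le C\lambda^rf$. Choose $\lambda_0$ strictly between $\max(\rho,\mm(s))$ and $\lambda$. By \eqref{eq:Klim}, we have $Kf\le\lambda_0f$ outside a finite set $A$. Write $K=K_0+K_A$, where $K_A$ keeps the rows indexed by $A$. Then $K_0f\le\lambda_0f$ and $K_Af\le C\1_A$. For $a,b\in A$, the inequality $K(1,a)K^j(a,b)K(b,1)\le\rho^{j+2}$ gives $K^j(a,b)\le C\rho^j$.

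Expand $K^r$ according to the first and last occurrences of $K_A$. Writing $\Pi_A$ for multiplication by $\1_A$, and using $\1_A\le Cf$, we get
\[
K^rf=K_0^rf+\sum_{i+j+k=r-1}K_0^i\,\Pi_AK^j\,K_A\,K_0^kf\le C(1+r)^2\lambda_0^rf .
\]

(ii) Choose $N$ such that $\mu=K^N(1,1)>(\rho-\eps)^N$. Keep the holes of half-perimeter $1$ at height $N$, then those of half-perimeter $1$ inside them at height $2N$, and so on. They form a Galton--Watson process of mean $\mu<1$. Its survival probabilities $u_k$ satisfy $u_{k+1}/u_k\to\mu$, which gives the claim.
\end{proof}

Set $s_*=\inf\{s\ge0:\mm(s)\ge\rho\}$, so that $s_*<1/2$. For $t>0$, define
\[
\Phi(t)=\min_{s_*\le s<\theta}\big\{1+\theta-s+t\log\mm(s)\big\},\qquad
\hh=\min_{s_*\le s<1/2}\frac{1+\theta-s}{\log(1/\mm(s))}.
\]
Then $\Phi(t)>0$ for $t<\hh$, and $\Phi(t)<0$ for $t>\hh$. Let $d^\dagger$ be the dual graph distance.

\begin{theorem}\label{thm:dist}
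Under $\P^{(\ell)}$, the following convergences hold in probability as $\ell\to\infty$.
\begin{enumerate}
\item[(i)] For $0<t<\hh$, we have $\log\big(\sum_iL_i(\lfloor t\log\ell\rfloor)\big)/\log\ell\to\Phi(t)$.
\item[(ii)] The maximal height divided by $\log\ell$ tends to $\hh$. The diameter for $d^\dagger$ divided by $\log\ell$ tends to $2\hh$.
\item[(iii)] Let $f,f'$ be any faces incident respectively to two independent uniform vertices of $\map$. Then the height of $f$ divided by $\log\ell$ tends to $1/\cc$, and $d^\dagger(f,f')/\log\ell\to2/\cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds in (i) and (ii).} The $L_i(r)$ are integers and $1+\theta-s>1$. Lemma \ref{lem:rho}(i) therefore gives
\begin{equation}\label{eq:upper}
\E^{(\ell)}\sum_iL_i(r)\le C\lambda^r\ell^{1+\theta-s}\qquad\text{for }s_*\le s<\theta\text{ and }\lambda>\mm(s).
\end{equation}
Markov's inequality yields the upper bound in (i). It also shows that, for $t>\hh$, with high probability there is no cycle at height $\lfloor t\log\ell\rfloor$. This bounds the maximal height. The diameter is at most twice the maximal height.

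\emph{Lower bounds in (i) and (ii).} We embed a Galton--Watson process, as in Biggins' argument for branching random walks \cite{Big}. Fix $0<t<\hh$, and let $s$ be the minimizer in the definition of $\Phi(t)$. Put
\[
u=\mm'(s)/\mm(s),\qquad J=\log\mm(s)+(1+\theta-s)u .
\]
By convexity, $tu\ge1$. Equality holds unless $s=s_*>0$, in which case $\mm(s)=\rho$. In both cases
\begin{equation}\label{eq:Phi}
\Phi(t)=J/u+(t-1/u)\log\rho,
\end{equation}
and in particular $J>0$.

Fix a small $\eps>0$. Under the probability measure $z^{-s}\mathsf k(dz)/\mm(s)$, the variable $-\log z$ has mean $u$. Let $\mathsf S_N$ be a sum of $N$ independent copies of this variable. By Proposition \ref{prop:one} and the law of large numbers, for $N$ large,
\[
\E\#\{i:Z_i(N)>e^{-N(u+\eps)}\}=\mm(s)^N\,\E\big[e^{(1+\theta-s)\mathsf S_N};\ \mathsf S_N<N(u+\eps)\big]\ge e^{N(J-3\eps)}.
\]
Fix such an $N$. By Theorem \ref{thm:main}, there are $p_0$ and a bounded integer-valued variable $\eta\geq0$, with $\E\eta\ge e^{N(J-4\eps)}>1$, that have the following property. For all $p\ge p_0$, under $\P^{(p)}$, the number of $i$ with $L_i(N)>pe^{-N(u+\eps)}$ stochastically dominates $\eta$.

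Consider a hole of $\Ball_1$ with half-perimeter at least $\delta\ell$, and let
\[
n=\Big\lfloor\frac{(1-\eps)\log\ell}{N(u+\eps)}\Big\rfloor .
\]
Apply the last property $n$ times in succession. The half-perimeters involved stay above $\delta\ell^\eps$, which exceeds $p_0$ for large $\ell$. We obtain a Galton--Watson process with offspring law $\eta$. By the Paley--Zygmund inequality, with probability at least some $c_0>0$ not depending on $\delta$ or $\ell$, our hole contains at least $\frac12(\E\eta)^n\ge\ell^{J/u-O(\eps)}$ such holes at height $1+nN$.

Each of these contains a hole of half-perimeter $1$ at the next height with probability at least $c$. Indeed, it suffices to reveal a face of some fixed degree at least $4$, and then to cut off two new edges on the left. The number of heights left before $\lfloor t\log\ell\rfloor$ is $(t-1/u+O(\eps))\log\ell$, and it is positive for large $\ell$. By Lemma \ref{lem:rho}(ii), the small hole has a descendant at height $\lfloor t\log\ell\rfloor$ with probability at least $\ell^{(t-1/u)\log\rho-O(\eps)}$.

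These trials are independent, and $\Phi(t)>0$. By \eqref{eq:Phi} and the concentration of binomial variables, with probability at least $c_0-o(1)$ our hole contains at least $\ell^{\Phi(t)-O(\eps)}$ cycles at height $\lfloor t\log\ell\rfloor$. Call the hole \emph{good} in that case.

Since $\xi$ has infinitely many positive terms, the number of holes of $\Ball_1$ with half-perimeter at least $\delta\ell$ tends to infinity in probability as $\ell\to\infty$ and then $\delta\to0$. These holes are filled independently. So, with probability tending to $1$, at least two holes are good. This proves (i) and the lower bound on the maximal height. A dual path between the interiors of two distinct holes of $\Ball_1$ visits a face of height at most $1$. The diameter is therefore at least $2\lfloor t\log\ell\rfloor-2$ with high probability, which proves (ii).

\emph{Proof of (iii).} Define the height of an edge as the smaller height of its incident faces. An edge of height $r$ appears on a cycle of $\Ball_r$. Fix $\eps>0$, and recall that $\log\mm(1/2+\kappa)=\cc\kappa+O(\kappa^2)$.

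Take a small $\kappa>0$. Sum \eqref{eq:upper} with $s=1/2+\kappa$ over $r\le(1-\eps)\log\ell/\cc$, and with $s=1/2-\kappa$ over $r\ge(1+\eps)\log\ell/\cc$. The expected number of edges with height in either range is at most
\[
C\ell^{\,\omega_--\eps\kappa+O(\kappa^2)}=o(\ell^{\omega_-}).
\]
By (F3), the proportion of vertices incident to such an edge tends to $0$ in probability. This gives the heights of $f$ and $f'$, and hence the upper bound on $d^\dagger(f,f')$.

If the two vertices lie in different holes of $\Ball_r$, then $d^\dagger(f,f')$ is at least the sum of the two heights minus $2r$. Let $N_i$ be the number of vertices of the map filling the $i$-th hole. The two vertices lie in the same hole with conditional probability at most $\max_iN_i/|\map|$. By (F3), it remains to show that $\ell^{-\omega_-}\max_iN_i\to0$ in probability as $\ell\to\infty$ and then $r\to\infty$.

Using (F1) and $\E^{(\ell)}\sum_if^\dn(L_i(r))\le f^\dn(\ell)$, we have for $\delta,\kappa>0$
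\[
\P^{(\ell)}\big(\max_iN_i>\delta\ell^{\omega_-}\big)\le\P^{(\ell)}\big(L_1(r)>\kappa\ell\big)+\frac C\delta\sup_{p\le\kappa\ell}\E^{(p)}\Big[\frac{|\map|}{f^\dn(p)};\ |\map|>\delta\ell^{\omega_-}\Big].
\]
By the uniform integrability in (F3), the second term tends to $0$ with $\kappa$, uniformly in $\ell$. For fixed $\kappa$, the first term tends to $0$ as $r\to\infty$, uniformly in $\ell$. This follows from Lemma \ref{lem:rho}(i) with $s_*<s<1/2$ and $\lambda<1$.
\end{proof}

\begin{remark}
The dependence of $\hh$ on $\mathbf q$ cannot be removed. By \cite{Bud}, a law on $\mathbb Z$ comes from an admissible critical weight sequence exactly when $h^\up$ is harmonic for it on the positive integers. For $0<\kappa<1$, the law $\kappa\delta_0+(1-\kappa)\nu$ therefore comes from a sequence satisfying our assumptions with the same $\theta$. For that sequence, Proposition \ref{prop:necklace} gives $\rho\ge K(1,1)\ge\kappa^2$. Hence $\hh\ge\omega_-/\log(1/\rho)\to\infty$ as $\kappa\to1$, while the typical distance in Theorem \ref{thm:dist}(iii) is unchanged.
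\end{remark}

\end{document}
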